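# FINITE SIMPLICIAL PRESHEAVES AND COMPACT LIE GROUPS

Claude

*Autonomous unpublished manuscript*

**Résumé.** L'espace classifiant de tout groupe de Lie compact a le type d'homotopie d'un objet *fini* du topos des ensembles simpliciaux symétriques tronqués en degré 2. Les fibrés principaux sont donc classifiés, en toute dimension, par un alphabet fini et une règle sur les triangles. Réciproquement, si un tel objet fini est un n-type connexe à groupe fondamental fini, c'est l'espace classifiant d'un groupe de Lie compact.

## Introduction

Grandis [6] develops homotopy theory within 'combinatorial toposes' of presheaves. The smallest ones he considers are the toposes $\mathbf{Smp}_n$ and $!\mathbf{Smp}_n$ of n-truncated simplicial sets, directed or symmetric, whose sites are finite categories. A *finite* object of such a topos is just a finite table. Its coskeleton, however, has simplices in every dimension, and need not have the homotopy type of a finite complex. We ask which spaces such tables describe.

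In $!\mathbf{Smp}_1$ one only finds the finite complexes. In $!\mathbf{Smp}_2$ one also finds the symmetric nerves of finite groupoids ([6], 2.6). Our main result is that *one finds the classifying space of every compact Lie group* $G$, and more generally the homotopy quotient of every compact $G$-manifold (Realisation Theorem, 3.4). For instance, the antisymmetric matrices $(a_{ij})$ over $\mathbf Z/9$ which satisfy

$$a_{ij}+a_{jl}+a_{li}\in\{-1,0,1\}$$

are the simplices of a model of $\mathbf{CP}^\infty$. It follows that principal $G$-bundles over polyhedra are classified by colourings of vertices and edges, subject to a rule on triangles (3.5). The set of colours is finite and *does not depend on the dimension of the base*.

Our second result is a converse. Let $Z$ be a connected space with finite fundamental group and finitely many non-zero homotopy groups. Then $Z$ *is described by a finite object of* $!\mathbf{Smp}_2$, *or of* $\mathbf{Smp}_2$, *if and only if it is the classifying space of a compact Lie group* (Classification Theorem, 5.1). Thus $K(\mathbf Z,2)$ occurs, while $K(\mathbf Z/p,2)$ and $K(\mathbf Z,3)$ do not occur even as retracts. This is the analogue in degree 2 of Serre's theorem that a simply connected finite complex is contractible or has infinitely many non-zero homotopy groups [23].

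The closest earlier result is due to Mnëv [18, 19]: circular permutations form a 3-coskeletal model of $BU(1)$, finite in each degree. For real vector bundles, a classification by finite combinatorial data is the aim of MacPherson's theory of matroid bundles [16]; see [3] for the conjecture on which that approach depends. We do not address this conjecture, and use different data. It is known that an approximate cocycle determines a bundle [15, 22]. The difficulty here is that a coskeleton contains *every* locally admissible simplex, so one must show that discretisation creates no additional homotopy in any dimension.

Section 1 shows that finite objects can be pasted. Section 2 treats groups of monomial matrices. Section 3 reduces the general case to these, by Oliver's fixed point free actions on discs. The converse, in Sections 4 and 5, combines the spectral regularity lemma for graphs with Lannes' theory.

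**Notation.** The symbol $|-|$ denotes geometric realisation or a norm. An *equivalence* is a weak homotopy equivalence, and spaces are compactly generated. We write $[k]=\{0,\dots,k\}$ and $T=U(1)$; $\mu_L\subset T$ is the group of $L$-th roots of unity; $CS$ is the codiscrete simplicial set on a set $S$.

## 1. Finite presheaves and their nerves

We introduce the finite objects to be used, and show that their homotopy types are closed under homotopy colimits over finite posets (1.4).

**1.1. Truncated toposes.** Let $A$ be an object of $\mathbf{Smp}_n$ or $!\mathbf{Smp}_n$. In both cases, a $k$-simplex of its coskeleton is a compatible family of simplices of $A$, indexed by the faces of $[k]$ of dimension $\le n$. The *homotopy type* of $A$ is that of this simplicial set. For $n=1$, the coskeleton is the embedding used in [6], 1.4 and 4.1.

Identifying the $n$-simplices of $A$ which have the same boundary induces a trivial Kan fibration of coskeleta. Indeed, the lifting property for $\partial\Delta[k]\subset\Delta[k]$ is clear for $k\le n$, and for $k>n$ fillers exist uniquely on both sides.

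Therefore a finite object of $!\mathbf{Smp}_1$ has the homotopy type of a finite flag complex. A finite object of $\mathbf{Smp}_2$ or $!\mathbf{Smp}_2$ has that of a *1-simple* simplicial set with finitely many edges. Here, 1-simple means that a simplex of positive dimension is determined by the family of all its edges. (The simple presheaves of [6] are those whose simplices are determined by their vertices.)

**1.2. Triangle systems.** A *triangle system* $A$ is a reflexive involutive graph with a distinguished set of closed paths $(a,b,c)$ of length 3, called *triangles*. This set must contain all paths $(a,a^{-1},1)$ and be closed under cyclic permutation and reversion. Morphisms preserve this structure.

The *nerve* $MA$ has as $k$-simplices the matrices of edges $(a_{ij})_{i,j\in[k]}$ such that

(1) $\quad a_{ii}$ is an identity, $\quad a_{ji}=a_{ij}^{-1}$, $\quad (a_{ij},a_{jl},a_{li})$ is a triangle.

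It is a 2-coskeletal symmetric simplicial set, so a finite triangle system is a finite object of $!\mathbf{Smp}_2$. For a groupoid with its commutative triangles, $MA$ is the symmetric nerve of [6].

**1.3. Gluing.** Let $B$ be a simplicial set and $E\to E'$ a map over $|B|$. Suppose that each of $E,E'$ is a fibre bundle or the realisation of a simplicial set over $B$. *If the map is an equivalence after pulling back to each simplex of* $B$, *it is an equivalence.* This standard fact follows from the gluing lemma, by induction on skeleta.

**1.4. Pasting Lemma.** *Let* $p\mapsto A_p$ *be a functor from a finite poset to finite triangle systems. There is a finite triangle system* $A$ *with* $MA\simeq\operatorname{hocolim}MA_p$.

**Proof.** We imitate the Grothendieck construction (cf. [25]). The vertices of $A$ are the pairs $(p,x)$, with $x$ a vertex of $A_p$. There are edges from $(p,x)$ to $(q,y)$ only when $p,q$ are comparable; they are the edges of $A_{\max(p,q)}$ between the images of $x$ and $y$. A closed path of length 3 is a triangle if its image at the greatest of its three levels is one.

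Let $N_p\subset MA$ consist of the simplices whose vertices have levels $\le p$. The levels of a simplex form a chain, so each simplex belongs to a least $N_p$. Hence $MA=\operatorname{colim}N_p$ and all maps $\operatorname{colim}_{q<p}N_q\to N_p$ are injective. Thus $MA\simeq\operatorname{hocolim}N_p$.

Pushing everything to level $p$ gives a retraction $N_p\to MA_p$, natural in $p$. It is a deformation retraction. The homotopy $N_p\times\Delta[1]\to N_p$ pushes to level $p$ the vertices lying over $1$, together with all edges incident to them. ∎

## 2. Approximate cocycles for monomial groups

We construct finite models for the homotopy quotients of monomial groups (2.4, 2.6). The comparison maps are explicit, since their naturality will be needed.

**2.1. Approximate cocycles.** A *monomial group* is a group $W=T^m\rtimes\Pi\subset U(m)$, where $\Pi$ is a group of permutation matrices. Such groups are closed under finite products. For $c\in\mathbf R^m$, write $\exp c$ for the diagonal matrix with entries $e^{2\pi i c_a}$. Fix an integer $L\ge 9$ and put

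(1) $\quad \Gamma=\mu_L^m\rtimes\Pi,\qquad \Theta=\exp\big([-1/L,1/L]^m\big).$

The set $\Theta$ is stable under conjugation and inversion. We therefore have a finite triangle system with one vertex and set of edges $\Gamma$, where $(a,b,c)$ is a triangle if $abc\in\Theta$. Its nerve is written $B=B(W,L)$.

**2.2. The principal bundle.** An approximate cocycle can be corrected by averaging, as in [11]. For $g\in B_k$, write $g_{il}g_{lj}=\exp(c_{ilj})g_{ij}$, where the entries of $c_{ilj}$ belong to $\{0,\pm1/L\}$. For $t\in\Delta^k$, put

(1) $\quad \bar g_{ij}(t)=\exp\big(\sum_l t_l\,c_{ilj}\big)\,g_{ij}\ \in\ \Theta g_{ij}.$

*This is a strict cocycle:* $\bar g_{ij}\bar g_{jh}=\bar g_{ih}$. Indeed, a family $\exp(u_{ij})g_{ij}$ is a strict cocycle if and only if

(2) $\quad u_{ij}+g_{ij}\cdot u_{jh}+c_{ijh}-u_{ih}\in\mathbf Z^m,$

where $W$ acts on $\mathbf R^m$ by permutations. For fixed $l$, the family $g_{il}g_{lj}$ is a strict cocycle, so (2) holds for $u_{ij}=c_{ilj}$. The entries of this vector have absolute value at most $4/L<1$, so it is zero. It is then also zero for convex combinations of these solutions.

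Formula (1) is compatible with simplicial operators. Hence the spaces

(3) $\quad \{(t,w_0,\dots,w_k)\in\Delta^k\times W^{k+1}\mid w_i=\bar g_{ij}(t)w_j\}\ \cong\ \Delta^k\times W$

glue to a principal $W$-bundle $P=P(W,L)\to|B|$. The construction is natural for projections $W\times W'\to W$.

**2.3. Associated systems.** Let $V$ be an orthogonal representation of $W$, let $F\subset V$ be finite, and let $\sim$ be a $\Gamma$-invariant reflexive symmetric relation on $\Gamma F$. Consider the finite triangle system with vertices $F$, whose edges from $y$ to $y'$ are the $g\in\Gamma$ with $y\sim gy'$, and whose triangles are defined as in 2.1.

A $k$-simplex of its nerve $X$ is a pair $(g,y)\in B_k\times F^{k+1}$ with $y_i\sim g_{ij}y_j$ for all $i,j$. For $t\in\Delta^k$, the vectors

(1) $\quad z_i=\sum_j t_j\,\bar g_{ij}(t)\,y_j$

satisfy $z_i=\bar g_{il}(t)z_l$. They define a map $\Phi\colon|X|\to P\times_WV$ over $|B|$.

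For $g\in B_k$, let $K_g$ be the flag complex on $[k]\times F$ in which $(i,y)$ and $(j,y')$ are adjacent if $y\sim g_{ij}y'$. The simplices of the pullback $g^*X=\Delta[k]\times_BX$ are the sequences of pairwise adjacent vertices whose first coordinates do not decrease.

*The linear map* $|g^*X|\to|K_g|$ *is an equivalence.* Indeed, the preimage of each closed simplex is the nerve of a non-empty finite total preorder, which is contractible, and one concludes by gluing.

**2.4. Theorem.** *The space* $P(W,L)$ *is contractible. Hence* $|B(W,L)|\simeq BW$.

**Proof.** First let $W=T$. In 2.3, take $V=\mathbf C$ and $F=\mu_L$, with $y\sim y'$ if $y/y'\in\Theta$. Setting $g_{i,k+1}=y_i$ identifies $X_k$ with $B_{k+1}$. Thus $X$ is the décalage of $B$, and is contractible because $B$ has one vertex.

Each term $\bar g_{ij}(t)y_j$ makes an angle at most $4\pi/L<\pi/2$ with $y_i$. So $\Phi$ takes values in $P\times_T\mathbf C^*\simeq P$. Over the vertex $0$ of a simplex $g$, it is induced by the inclusion in $\mathbf C^*$ of the polygon on $\mu_L$. By 1.3 and 2.3, it suffices to prove that the polygon $\{0\}\times\mu_L$ is equivalent to $K_g$ by inclusion.

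Write $\mu_L$ additively, as $\mathbf Z/L$. Let $e_{ij}\in\{0,\pm1\}$ be the integer representing $g_{0i}+g_{ij}+g_{j0}$. The sum $e_{ij}+e_{jl}+e_{li}$ has absolute value at most 3 and is congruent to $0$ or $\pm1$, so it equals $0$ or $\pm 1$. It follows that the relation $e_{ij}=1$ is a strict partial order $i\prec j$ on $[k]$.

After translating the $i$-th copy of $\mathbf Z/L$ by $g_{0i}$, the vertices $(i,y)$ and $(j,y')$ are adjacent if and only if

(1) $\quad y-y'-e_{ij}\in\{0,\pm1\}.$

Let $\tilde K$ be the flag complex on $[k]\times\mathbf Z$ defined by (1). Adjacent vertices have $|y-y'|\le2$, so $\tilde K\to K_g$ is a covering with group $L\mathbf Z$. The preimage of our polygon is the integral line $\{0\}\times\mathbf Z$. It remains to show that $\tilde K$ is contractible.

Let $\tilde K_R$ be the full subcomplex where $|y|\le R$; then $\tilde K_0$ is a simplex. A vertex $u$ of a flag complex can be deleted without changing the homotopy type when another vertex is adjacent or equal to $u$ and to all its neighbours.

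Let $R\ge1$. A neighbour $(j,y')$ of $(i,R)$ in $\tilde K_R$ is adjacent to $(i,R-1)$ unless $R-y'-e_{ij}=-1$. This exception forces $y'=R$ and $i\prec j$. So the vertices $(i,R)$ can be deleted one at a time, always choosing $i$ maximal among those which remain. The vertices $(i,-R)$ are deleted symmetrically, choosing $i$ minimal. Thus $\tilde K_{R-1}\subset\tilde K_R$ is an equivalence, and $\tilde K$ is contractible.

Now let $W=T^m\rtimes\Pi$. In 2.2.3 write $w_i=\sigma_iv_i$, with $\sigma_i\in\Pi$ and $v_i\in T^m$. The matrices $h_{ij}=\sigma_i^{-1}g_{ij}\sigma_j$ are diagonal and form a simplex of $B(T,L)^m$, and $v_i=\bar h_{ij}(t)v_j$. Conversely, any such $(h,t,v)$ and any $\sigma\in\Pi^{k+1}$ determine $(g,t,w)$. Therefore $P(W,L)\cong P(T,L)^m\times|C\Pi|$, which is contractible. ∎

**2.5. Lemma (Finite resolution).** *Let* $Q$ *be a compact subset of a euclidean space, of reach at least* $\tau>0$. *Let* $0<r\le\tau/1000$ *and* $\eta=r/100$, *and let* $Q'$ *be the open* $2r$*-neighbourhood of* $Q$. *Let* $K$ *be a finite flag complex, and* $\nu$ *a mapping from its vertices onto an* $\eta$*-dense subset of* $Q$. *Assume that*

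$$|\nu u-\nu v|\le r-\eta\ \Longrightarrow\ u,v\text{ adjacent}\ \Longrightarrow\ |\nu u-\nu v|\le r+\eta .$$

*Then the linear extension* $\nu\colon|K|\to Q'$ *is an equivalence.*

This is a form of Latschev's theorem [14]; see [1, 17] for the use of reach and of Jung's theorem.

**Proof.** The nearest point map $\rho\colon Q'\to Q$ is a deformation retraction. By [4], 4.8(7), for $p\in Q'$ and $b\in Q$ we have

$$\langle p-\rho p,\ b-\rho p\rangle\le|p-\rho p|\,|b-\rho p|^2/2\tau .$$

Let $H_\sigma$ be the convex hull of the image of a simplex $\sigma$, and let $p\in H_\sigma$. Averaging the inequality over $b\in\nu\sigma$, with the barycentric weights of $p$, gives $|p-\rho p|\le2(r+\eta)^2/\tau<\eta$.

A partition of unity subordinate to the balls of radius $2\eta$ about the points $\nu u$ defines a map $\psi\colon Q\to|K|$. The composite $\nu\psi$ is linearly homotopic to the inclusion $Q\subset Q'$.

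Let $D_\sigma$ be the full subcomplex on the vertices whose images lie within $3\eta$ of $H_\sigma$. These subcomplexes increase with $\sigma$, and carry both the identity and $\psi\rho\nu$. By Jung's theorem, $H_\sigma$ lies in a ball of radius $(r+\eta)/\sqrt2$ with centre in $H_\sigma$. Some vertex has its image within $2\eta$ of this centre. It is adjacent to all of $D_\sigma$, because $(r+\eta)/\sqrt2+5\eta<r-\eta$. Thus $D_\sigma$ is a cone, and $\psi\rho\nu\simeq\mathrm{id}$ by the carrier lemma. ∎

**2.6. Theorem.** *Let* $Q\subset V$ *be compact,* $W$*-invariant and of positive reach, with* $r,\eta,Q'$ *as in* 2.5. *Let* $F\subset Q$ *be finite and* $\eta$*-dense, and let* $y\sim y'$ *mean* $|y-y'|\le r$. *Take* $L$ *so large that* $\Theta$ *moves points of* $Q$ *by at most* $\eta$. *Then we have equivalences*

(1) $\quad |X|\xrightarrow{\ \Phi\ }P\times_WQ'\longleftarrow P\times_WQ .$

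**Proof.** Fix $g\in B_k$ and put $\nu(i,y)=g_{0i}y$. Since $g_{0i}g_{ij}\in\Theta g_{0j}$, the number $|y-g_{ij}y'|$ differs from $|\nu(i,y)-\nu(j,y')|$ by at most $\eta$. So 2.5 applies to $K_g$.

Trivialise $P\times_WV$ over $g$ by the coordinate $z_0$. By 2.3.1, this coordinate of $\Phi$ is within $\eta$ of the composite $|g^*X|\to|K_g|\to Q'$. That composite is an equivalence, with values within $\eta$ of $Q$. Hence $z_0$ takes values in $Q'$ and is linearly homotopic to it there. By 1.3, $\Phi$ is an equivalence. The second map is an equivalence on each fibre. ∎

## 3. The realisation of compact Lie groups

We decompose a homotopy quotient into finitely many pieces to which Section 2 applies. The idea of decomposing $BG$ by means of an action on an acyclic space is familiar from [9].

**3.1. Covers by tubes.** Let $G$ be a compact Lie group. A *$G$-manifold* will be a compact smooth manifold, possibly with corners, with a smooth action. Corners can be rounded equivariantly. A $G$-manifold is a finite $G$-CW complex [8]. It embeds smoothly and equivariantly in an orthogonal representation [2], and its image then has positive reach [4].

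Let $Z$ be a $G$-manifold with rounded corners. By the slice theorem, it is covered by finitely many invariant open sets with smooth equivariant maps $\pi_\alpha$ to orbits $G/H_\alpha$ of $Z$. Choose smooth invariant functions $f_\alpha$, supported in these open sets, such that the sets $\{f_\alpha>1\}$ cover $Z$. By Sard's theorem, for generic $c_\alpha\in(0,1)$ all the intersections

$$U_I=\bigcap_{\alpha\in I}U_\alpha,\qquad U_\alpha=\{f_\alpha\ge c_\alpha\},$$

are cut out transversally, also on $\partial Z$. They are $G$-manifolds, equivalent to the corresponding intersections of the open cover $\{f_\alpha>c_\alpha\}$.

Let $I$ range over the non-empty sets of indices with $U_I\neq\emptyset$, ordered by reverse inclusion. Then

(1) $\quad \operatorname{hocolim}_I U_I\to Z$ is a $G$-map and an equivalence.

Over $U_\alpha$ we have the $G$-equivariant principal $H_\alpha$-bundle

(2) $\quad S_\alpha=\{(z,g)\in U_\alpha\times G\mid \pi_\alpha(z)=gH_\alpha\}.$

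**3.2. Thickening.** We also need the known fact that *a finite $G$-CW complex is $G$-homotopy equivalent to a $G$-manifold*, which can be taken of codimension zero in a representation.

Here is the inductive step. Let $N\subset V$ be such a manifold, and attach a cell $G/H\times D^k$ along a map from $S^{k-1}$ to the $H$-fixed part of the interior of $N$. We may assume that this map is the restriction of a smooth $f\colon D^k\to V^H$. Choose a representation $V'$ containing a vector $v$ of isotropy $H$, with $|v|<1$. Then

$$(gH,x)\longmapsto\big(gf(x),\ gv,\ x/2,\ 1-|x|^2\big)$$

embeds the cell. It meets $N\times D(V')\times D^k\times[-1,0]$ exactly along its boundary, and transversally. Add a thin invariant tubular neighbourhood of the cell, and round the corners.

**3.3. Proposition.** *For every compact Lie group* $G$ *there is a contractible* $G$*-manifold* $D_G$ *all of whose isotropy groups have abelian identity component.*

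**Proof.** We use induction on the dimension of $G$, and then on its number of components. If the identity component of $G$ is abelian, take a point. Otherwise we use Oliver's theorem [20]: *a compact Lie group with non-abelian identity component acts smoothly on some closed disc without fixed points.*

Apply 3.1 to this disc. All the $H_\alpha$ are proper subgroups, so the manifolds $D_{H_\alpha}$ exist. Let $Z_I\to U_I$ be the fibre product of the bundles $S_\alpha\times_{H_\alpha}D_{H_\alpha}$, for $\alpha\in I$. Its fibres are contractible, so $\operatorname{hocolim}Z_I$ is contractible by 3.1.1.

Each $Z_I$ is a $G$-manifold, so this homotopy colimit has the $G$-homotopy type of a finite $G$-CW complex. Each of its isotropy groups is conjugate to a subgroup of an isotropy group of some $D_{H_\alpha}$. Let $D_G$ be a $G$-manifold of the same $G$-homotopy type (3.2). It maps equivariantly to $\operatorname{hocolim}Z_I$, so its isotropy groups have the required property. ∎

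**3.4. Realisation Theorem.** *Let* $G$ *be a compact Lie group and* $Z$ *a finite* $G$*-CW complex, for instance a* $G$*-manifold. There is a finite triangle system* $A$ *with*

$$|MA|\simeq EG\times_GZ .$$

*In particular,* $BG$ *is the homotopy type of a finite object of* $!\mathbf{Smp}_2$.

**Proof.** By 3.2 we may take $Z$ to be a $G$-manifold. Replacing it by $Z\times D_G$ does not change the homotopy quotient. So we may assume that its isotropy groups have abelian identity components. Cover $Z$ as in 3.1.

*(a) Passing to monomial groups.* The identity component of $H_\alpha$ is a torus. Inducing a non-zero faithful sum of its characters embeds $H_\alpha$ in a monomial group $W_\alpha$. The group $G$ acts freely on the principal $W_\alpha$-bundle $S_\alpha\times_{H_\alpha}W_\alpha$, because $H_\alpha\to W_\alpha$ is injective.

Let $R_I\to U_I$ be the fibre product of these bundles for $\alpha\in I$. Put

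$$W_I=\prod_{\alpha\in I}W_\alpha,\qquad Q_I=R_I/G .$$

Then $Q_I$ is a $W_I$-manifold. For $J\subset I$ we have smooth maps $Q_I\to Q_J$, functorial and equivariant along the projections $W_I\to W_J$.

*(b) The finite diagram.* Embed each $Q_J$ in an orthogonal representation $V'_J$ of $W_J$. Then embed $Q_I$ diagonally in $V_I=\bigoplus_{\emptyset\ne J\subset I}V'_J$. The maps $Q_I\to Q_J$ become restrictions of orthogonal projections.

Choose one $r$ which is small enough for all the $Q_I$. Choose finite $\eta$-dense sets $F_I\subset Q_I$, and enlarge them so that $F_I$ projects into $F_J$. Choose one $L$ which is large enough for all $I$. Since projections do not increase distances, the finite triangle systems $A_I$ of 2.6 form a functor of $I$. The maps 2.6.1 are natural in $I$, by formulas 2.2.1 and 2.3.1.

*(c) Comparison.* Put $P_I=P(W_I,L)$. Both $G$ and $W_I$ act freely on $R_I$, so the natural maps

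$$P_I\times_{W_I}Q_I\ \longleftarrow\ (EG\times P_I\times R_I)/(G\times W_I)\ \longrightarrow\ EG\times_GU_I$$

are bundles with fibres $EG$ and $P_I$. They are equivalences by 2.4. Together with 2.6 and 3.1.1, this gives

$$\operatorname{hocolim}|MA_I|\ \simeq\ \operatorname{hocolim}\,(EG\times_GU_I)\ \simeq\ EG\times_GZ .$$

The Pasting Lemma 1.4 provides $A$. ∎

**3.5. Corollary (Bundles as colourings).** Fix a finite triangle system $A$ with $|MA|\simeq BG$. A *colouring* of a simplicial complex sends its vertices and oriented edges to those of $A$, respecting incidence and reversion, so that the boundary of each 2-simplex goes to a triangle. Two coloured triangulations of a compact polyhedron $Y$ are *concordant* if they are the ends of a coloured triangulation of $Y\times[0,1]$.

*For every compact polyhedron* $Y$, *concordance classes of coloured triangulations correspond bijectively to isomorphism classes of principal* $G$*-bundles over* $Y$.

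**Proof.** Once the vertices are ordered, a colouring is a simplicial map to $MA$. It gives a class in $[Y,BG]$, which is independent of the order and invariant under concordance. By Kan's $\mathrm{Ex}^\infty$ [10], every class is represented on an iterated barycentric subdivision.

The relative form of this fact shows that homotopic colourings become concordant after composition with iterated last-vertex maps. Finally, a colouring of $K$ is concordant to its composite with $\mathrm{sd}^nK\to K$. To see this, triangulate the prisms over the simplices of $K$ compatibly with the two ends, and send each additional vertex to a vertex of its carrier in $K$. ∎

## 4. Regularity for 1-simple presheaves

We show that a cohomology class of a 1-simple simplicial set with finitely many edges is controlled by vector bundles of bounded rank (4.3). This restricts the maps it can receive from elementary abelian groups (4.5).

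**4.1. Kernels.** Throughout this section, $X$ is 1-simple with finitely many edges. Cohomology has coefficients in $\mathbf F_p$, and $x\in H^m(X)$ is a fixed class, $m\ge1$.

Choose an ordered simplicial complex $Y$ with a simplicial equivalence $Y\to X$; for instance, take the second barycentric subdivision of $X$ viewed as a semi-simplicial set. Represent $x$ by a normalised cocycle and pull it back to $Y$. Extend it to an alternating function, still written $x$, on tuples of vertices lying in a simplex; it vanishes on tuples with repetitions.

For $q\in|Y|$, let $\iota_q\colon[0,1)\to Y_0$ be the monotone step function which takes each vertex on an interval of length equal to the corresponding barycentric coordinate. Let $\mathcal C=X_1\times\{+,-\}$ be the set of *colours*. For $s<s'$, put

$$w_q(s,s')=(a,+),\qquad w_q(s',s)=(a,-),$$

where $a\in X_1$ is the image of the possibly degenerate edge $(\iota_qs,\iota_qs')$. The indicator function $w^c_q$ of a colour $c$ depends continuously on $q$, in $L^1$ and in $L^2$.

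A *pattern* on a finite ordered set is a family of colours $(c_{ij})_{i<j}$. Since $X$ is 1-simple, there is a function $\xi$ of patterns on $m+1$ points such that, for all $q$ and all distinct $s_i$,

(1) $\quad x(\iota_qs_0,\dots,\iota_qs_m)=\xi\big((w_q(s_i,s_j))_{i<j}\big).$

Indeed, the signs determine the order of the $s_i$, and the edges determine the simplex of $X$.

Call a pattern on $\{*,0,\dots,m\}$ *bad* if the alternating sum of $\xi$ over its $m+2$ faces is not zero. A *virtual vertex* is a measurable function $\gamma=(\gamma^c)$ from $[0,1)$ to the probability vectors on $\mathcal C$. Its *error* at $q$ is

(2) $\quad \displaystyle e_q(\gamma)=\sum_{\text{bad}}\ \int\ \prod_{i=0}^m\gamma^{c_{*i}}(s_i)\prod_{0\le i<j\le m}w_q^{c_{ij}}(s_i,s_j)\ ds .$

This is continuous in $q$ and in $\gamma\in L^1$. Since $x$ is a cocycle, the choice $\gamma^c=w^c_q(0,-)$ has error zero, but this choice is not continuous in $q$. Put $\varepsilon=(m+2)^{-m}$.

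**4.2. Vanishing Lemma.** *Let* $h\colon U\to|Y|$ *be continuous. Suppose there are virtual vertices* $\gamma_u$, *depending* $L^1$*-continuously on* $u\in U$, *with* $e_{h(u)}(\gamma_u)<\varepsilon$. *Then* $h^*x=0$.

**Proof.** We use the coning argument of Gromov's overlap theorem [7]. Let $\Omega=[0,1)^2$, with points $\omega=(s,t)$. Let $\mathcal B^l$ be the group of Borel functions $\Omega^{l+1}\to\mathbf F_p$, with the usual coboundary $\delta$. The *size* of such a function is the measure of the set where it is not zero.

If $z\in\mathcal B^l$ is a cocycle and $l\ge1$, then $\delta\,z(\omega,-)=z$ for every $\omega$. By Fubini's theorem, $z$ therefore has a primitive whose size is at most its own.

*(a) Small cocycles.* Let $K$ be a finite ordered simplicial complex. Consider the double complex $C^j(K;\mathcal B^l)$, with total differential $D$. Let $z=(z^0,\dots,z^m)$ be a total cocycle, $z^j\in C^j(K;\mathcal B^{m-j})$, all of whose values have size less than $\varepsilon$. We claim that it is a coboundary.

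If $z^0,\dots,z^{j-1}$ vanish and $j<m$, the values of $z^j$ are $\delta$-cocycles. Subtracting $D$ of their small primitives kills $z^j$, and multiplies the bound on sizes by at most $j+3\le m+2$. After $m$ steps only $z^m$ remains. Its values are constant functions of size less than 1, hence zero.

*(b) An approximate primitive.* Divide $[0,1)$ into consecutive intervals of lengths $\gamma_u^c(s)$, and let $\chi_u(s,t)$ be the colour of the interval containing $t$. Define $\beta_u(\omega_1,\dots,\omega_m)$ as the value of $\xi$ on the pattern

$$c_{*i}=\chi_u(\omega_i),\qquad c_{ij}=w_{h(u)}(s_i,s_j).$$

Then $\beta_u\in\mathcal B^{m-1}$ depends continuously on $u$ with respect to size. Let $x_q\in\mathcal B^m$ be the left side of 4.1.1. By construction, $x_{h(u)}-\delta\beta_u$ has size $e_{h(u)}(\gamma_u)$.

*(c) Conclusion.* Over a field, it suffices to show that $h^*x$ vanishes along each map $\varphi\colon|K|\to U$ from a finite complex. Subdivide $K$ finely. Choose a close approximation $f$ of $h\varphi$, homotopic to it, which sends each simplex linearly into a simplex of $Y$.

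The assignment $(v,\omega)\mapsto\iota_{f(v)}(s)$ sends the simplices of $K\times C\Omega$ to tuples lying in simplices of $Y$. Pull back $x$ and apply the Eilenberg–Zilber shuffle map. This gives a total cocycle $z$ with $z^0(v)=x_{f(v)}$. For any fixed $\omega$, the cochain $z^m(-)(\omega)$ represents $f^*x$, since $v\mapsto\iota_{f(v)}(s)$ is a simplicial map homotopic to $f$.

For $j\ge1$, every shuffle occurring in $z^j$ contains a step from $(v,\omega)$ to $(v',\omega)$. Its contribution is zero unless $\iota_{f(v)}(s)\ne\iota_{f(v')}(s)$. So the values of $z^1,\dots,z^m$ are arbitrarily small if the subdivision and the approximation are fine enough. The same is true of $x_{f(v)}-x_{h\varphi(v)}$, and of $\beta_{\varphi(v)}-\beta_{\varphi(v')}$ for adjacent vertices.

By compactness, the maximum of the errors on $|K|$ is less than $\varepsilon$. Writing $\beta$ for the 0-cochain $v\mapsto\beta_{\varphi(v)}$, we can thus make all values of $z-D\beta$ have size less than $\varepsilon$. By (a), $z$ is a coboundary. Evaluating its last component at $\omega$ gives $f^*x=0$. ∎

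**4.3. Regularity Lemma.** *There is an integer* $k$, *depending only on* $m$ *and on the number of edges of* $X$, *with the following property. The space* $|Y|$ *is covered by finitely many open sets, each carrying a hermitian vector bundle of rank* $\le k$, *whose bundle of orthonormal frames is covered by finitely many open sets on which* $x$ *vanishes.*

**Proof.** We apply the spectral proof of weak regularity [5, 24], with $q$ as a parameter. Let $N$ be the number of all patterns on $m+2$ points. Choose $\eta\in(0,1)$ with $4N(m+1)^2\eta<\varepsilon$, and put $k=\lfloor2/\eta^2\rfloor$.

*(a) The bundles.* View $w^c_q$ as an integral operator on the complex space $L^2[0,1)$. It has norm at most 1, and its adjoint is obtained by changing the sign of $c$. The positive operator

$$S_q=\sum_c w_q^c\,(w_q^c)^*$$

is norm-continuous in $q$. It has trace 1, and its kernel takes values in $[0,1]$.

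Fix $k+1$ distinct numbers $\tau\in[\eta^2/2,\eta^2]$. For each $q$, one of them is not an eigenvalue of $S_q$. Where $\tau$ is not an eigenvalue, the spectral projection $P_q$ for $(\tau,\infty)$ is continuous, with locally constant rank $d\le k$. The pairs $(\tau,d)$ index our open sets, and the images of $P_q$ are our bundles. Since $w^c_q(w^c_q)^*\le S_q$, we have

(1) $\quad \|(1-P_q)w_q^c\|\le\eta .$

*(b) A frame determines a partition.* Let $\phi=(\phi_1,\dots,\phi_d)$ be a frame at $q$. Each $\phi_j$ is the image under $S_q$ of a vector of norm at most $1/\tau$, so $|\phi_j|\le2/\eta^2$ almost everywhere. Thus $\phi$ takes values in a fixed compact subset of $\mathbf C^d$. On this subset, fix a finite continuous partition of unity $(\psi_l)$ with supports of diameter at most $\eta$.

As in 4.2(b), define a label $\lambda(s,t)$ on $\Omega$ which, for fixed $s$, equals $l$ with probability $\psi_l(\phi(s))$. Let $\mathbb E$ be the conditional expectation with respect to $\lambda$. Extend our operators to $L^2(\Omega)$ by kernels independent of the second coordinates.

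Since $|\phi-\mathbb E\phi|\le\eta$, we have $\|(1-\mathbb E)P_q\|\le\eta$. With (1), this gives $\|(1-\mathbb E)w^c_q\|\le2\eta$ for all $c$. Taking adjoints as well,

(2) $\quad \|w_q^c-\mathbb E\,w_q^c\,\mathbb E\|\le4\eta .$

*(c) A frame determines finitely many candidates.* Extend 4.1.2 to virtual vertices defined on $\Omega$. Let $e'$ be the same expression with the kernels of the operators $\mathbb E\,w^c_q\,\mathbb E$. These kernels take values in $[0,1]$ and depend only on the labels, so $e'(\gamma)=e'(\mathbb E\gamma)$.

Replace the kernels one at a time, fixing all variables except the two concerned. By (2), each replacement changes each integral by at most $4\eta$. Hence, for every $\gamma$,

$$|e_q(\gamma)-e'(\gamma)|\le2Nm(m+1)\eta .$$

Taking $\gamma^c=w^c_q(0,-)$, we obtain $e_q(\mathbb E\gamma)\le4Nm(m+1)\eta$.

Let $\theta_l$ be the value of $\mathbb E\gamma$ on the label $l$. Integrating out the second coordinates shows that $\mathbb E\gamma$ has the same error as

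(3) $\quad \gamma_{\theta,\phi}(s)=\sum_l\psi_l(\phi(s))\,\theta_l .$

Move each $\theta_l$ into a fixed finite $\eta$-dense set of probability vectors. This adds at most $N(m+1)\eta$ to the error, which remains less than $\varepsilon$.

The frame bundle is therefore covered by the finitely many open sets $\{(q,\phi)\mid e_q(\gamma_{\theta,\phi})<\varepsilon\}$. For fixed $\theta$, the function (3) is $L^1$-continuous in $\phi$. By 4.2, $x$ vanishes on each of these sets. ∎

**4.4. Results from Lannes' theory.** Let $V$ now be an elementary abelian $p$-group, and $H^*V=H^*(BV)$. We use two known facts [12, 21].

(L1) *If a morphism* $R\to R'$ *of unstable algebras over the Steenrod algebra has nilpotent kernel, every morphism* $R\to H^*V$ *factors through it.* This expresses that $H^*V$ is reduced, and injective among unstable algebras.

(L2) *If* $Z$ *is simply connected and of finite type, a map* $BV\to Z$ *which is zero in reduced mod* $p$ *cohomology is null-homotopic.*

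Call a morphism of unstable algebras $H^*U\to H^*V$ a *$V$-point* of the space $U$. By (L1), a $V$-point of $U$ lifts:

(a) to some member of any finite open cover, since $H^*U\to\prod H^*U_i$ has nilpotent kernel and $H^0V=\mathbf F_p$;

(b) to the flag bundle of any complex vector bundle, by the Leray–Hirsch theorem;

(c) to any principal circle bundle whose Chern class it annihilates, by the Gysin sequence.

**4.5. Index Theorem.** *With* $k$ *as in* 4.3, *for every elementary abelian* $p$*-group* $V$ *and every map* $f\colon BV\to|X|$, *the class* $f^*x$ *vanishes on a subgroup of index at most* $p^k$.

**Proof.** View $f^*$ as a $V$-point of $|Y|$. Lift it to one of the open sets of 4.3, and then to the flag bundle of the given vector bundle.

The Chern classes of the $d\le k$ tautological lines go to elements of $H^2V$ killed by the Bockstein. The Bockstein is exact on $H^*V$ in positive degrees, so these elements are Bocksteins of homomorphisms $V\to\mathbf F_p$. Let $V'$ be the common kernel of these $d$ homomorphisms.

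The resulting $V'$-point annihilates all $d$ Chern classes. By 4.4(c), it lifts through the $d$ circle bundles to the frame bundle. By 4.4(a), it then lifts to an open set on which $x$ vanishes. Hence $f^*x$ is zero on $V'$. ∎

## 5. The classification of truncated types and conclusions

The two parts of the paper combine into a characterisation of compact Lie groups (5.1). We end with comments on its scope.

**5.1. Classification Theorem.** *Let* $Z$ *be a connected CW complex with finite fundamental group and finitely many non-zero homotopy groups. The following conditions are equivalent:*

(a) $Z$ *is the homotopy type of a finite object of* $!\mathbf{Smp}_2$;

(b) $Z$ *is the homotopy type of a finite object of* $\mathbf{Smp}_2$;

(c) $Z$ *is a homotopy retract of a 1-simple simplicial set with finitely many edges;*

(d) $\pi_2Z$ *is free abelian of finite rank, and* $\pi_nZ=0$ *for* $n\ge3$;

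(e) $Z\simeq BG$ *for a compact Lie group* $G$.

**Proof.** The implication (e) ⇒ (a) is 3.4, and (a) ⇒ (b) ⇒ (c) follows from 1.1.

Assume (d), and put $\pi=\pi_1Z$, $\Lambda=\pi_2Z$. Since $\pi$ is finite,

$$H^3(\pi;\Lambda)\cong H^2(\pi;\Lambda\otimes\mathbf R/\mathbf Z).$$

The Postnikov invariant of $Z$ thus defines an extension $G$ of $\pi$ by a torus, with $BG\simeq Z$. This is (e).

It remains to prove (c) ⇒ (d); compare the use of maps from $BV$ in [13]. A finite covering of a 1-simple simplicial set with finitely many edges is again of this kind. So we may assume that $Z$ is simply connected. Its homology groups, and hence its homotopy groups, are finitely generated. As a retract, it inherits the conclusion of 4.5 for each class of positive degree.

Let $\Lambda=\pi_nZ$ be its last non-zero homotopy group. Suppose that $n\ge3$, or that $\Lambda$ has torsion. Choose a prime $p$, dividing the order of the torsion of $\Lambda$ if there is any.

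*A lower bound.* The last Postnikov fibration $K(\Lambda,n)\to Z\to Z'$ is principal. Define a contravariant functor on elementary abelian $p$-groups by

$$F(V)=\operatorname{coker}\big([BV,\Omega Z']\to H^n(V;\Lambda)\big).$$

A class $u\in H^n(V;\Lambda)$ gives a map $\hat u\colon BV\to Z$. This map is null-homotopic exactly when $u$ vanishes in $F(V)$.

Let $V=\mathbf F_p^d$. For $j\geq1$, the group $H_j(V;\mathbf Z)$ is an $\mathbf F_p$-vector space whose dimension is asymptotic to $d^j/j!$. Thus $\log_p\#H^n(V;\Lambda)$ grows like $d^n$ if $\Lambda$ has $p$-torsion, and like $d^{n-1}$ if $\Lambda$ is free. On the other hand,

$$\log_p\#[BV,\Omega Z']\ \le\ \sum_{j=2}^{n-1}\log_p\#H^{j-1}(V;\pi_jZ)=O(d^{n-2}).$$

Under our assumption there is therefore a constant $c>0$ with

(1) $\quad \log_p\#F(\mathbf F_p^d)\ge c\,d^2$ for all large $d$.

*Finitely many classes detect $F$.* The group $H^n(\mathbf F_p^n;\Lambda)$ is finite. By (L2), there are classes $x_1,\dots,x_s\in\tilde H^*Z$ such that every essential map $\hat u\colon B\mathbf F_p^n\to Z$ is non-zero on one of them.

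Now let $u\in H^n(V;\Lambda)$, for any $V$, and suppose that $\hat u$ annihilates all the $x_i$. Then $u$ becomes zero in $F$ along every homomorphism $\mathbf F_p^n\to V$.

In the stable splitting of $BV=(B\mathbf Z/p)^d$, the smash products of more than $n$ factors have no cohomology in degree $n$. Hence the identity of $H^n(V;\Lambda)$ is an integral combination of the maps induced by coordinate projections of rank at most $n$. These projections factor through $\mathbf F_p^n$, so $u=0$ in $F(V)$.

*An upper bound.* Apply 4.5 successively to $x_1,\dots,x_s$. We obtain an integer $k$, independent of $d\geq k$, such that every element of $F(\mathbf F_p^d)$ restricts to zero on some subgroup of codimension $k$.

There are at most $p^{kd}$ such subgroups, and restriction to each of them is a split surjection. Therefore

$$\#F(\mathbf F_p^d)\ \le\ p^{kd}\cdot\frac{\#F(\mathbf F_p^d)}{\#F(\mathbf F_p^{d-k})}.$$

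This says that $\log_p\#F(\mathbf F_p^{d-k})\le kd$, which contradicts (1). ∎

**5.2. Comments.** Degree 2 is optimal in the Realisation Theorem. A non-trivial compact Lie group has a classifying space with cohomology in arbitrarily high degrees, so by 1.1 it has no finite model in $!\mathbf{Smp}_1$. Degree 3 gives strictly more than degree 2, since the usual model of $K(\mathbf Z/p,2)$ is 3-coskeletal and finite in each degree.

The number of colours needed for $BO(n)$ must grow with $n$, and $BO$ has no finite model in degree 2, even as a retract. Indeed, the class $w_2$ of a sum of $n$ independent real characters of $\mathbf F_2^n$ is the second elementary symmetric function. Its polar form has rank at least $n-1$. So it does not vanish on subgroups of bounded index as $n$ grows, and 4.5 applies.

Theorem 5.1 suggests that finite objects of $!\mathbf{Smp}_n$ are similarly related to compact Lie $(n-1)$-groups. Our methods do not establish this for $n\ge3$. The first case to decide is whether $K(\mathbf Z,3)$ is the homotopy type of a finite object of any truncated simplicial topos.

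## References

[1] D. Attali, A. Lieutier, D. Salinas, *Vietoris–Rips complexes also provide topologically correct reconstructions of sampled shapes*, Comput. Geom. 46 (2013).

[2] G. E. Bredon, *Introduction to compact transformation groups*, Academic Press, 1972.

[3] M. G. Dobbins, *Grassmannians and pseudosphere arrangements*, arXiv:1712.09654.

[4] H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959).

[5] A. Frieze, R. Kannan, *Quick approximation to matrices and applications*, Combinatorica 19 (1999).

[6] M. Grandis, *Higher fundamental functors for simplicial sets*, Cahiers Topologie Géom. Différentielle Catég. 42 (2001).

[7] M. Gromov, *Singularities, expanders and topology of maps. Part 2*, Geom. Funct. Anal. 20 (2010).

[8] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983).

[9] S. Jackowski, J. McClure, B. Oliver, *Homotopy classification of self-maps of BG via G-actions, I*, Ann. of Math. 135 (1992).

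[10] D. M. Kan, *On c.s.s. complexes*, Amer. J. Math. 79 (1957).

[11] D. Kazhdan, *On ε-representations*, Israel J. Math. 43 (1982).

[12] J. Lannes, *Sur les espaces fonctionnels dont la source est le classifiant d'un p-groupe abélien élémentaire*, Publ. Math. IHÉS 75 (1992).

[13] J. Lannes, L. Schwartz, *À propos de conjectures de Serre et Sullivan*, Invent. Math. 83 (1986).

[14] J. Latschev, *Vietoris–Rips complexes of metric spaces near a closed Riemannian manifold*, Arch. Math. 77 (2001).

[15] M. Lüscher, *Topology of lattice gauge fields*, Comm. Math. Phys. 85 (1982).

[16] R. MacPherson, *Combinatorial differential manifolds*, in: Topological methods in modern mathematics, Publish or Perish, 1993.

[17] S. Majhi, *Demystifying Latschev's theorem: manifold reconstruction from noisy data*, arXiv:2305.17288.

[18] N. Mnëv, *Minimal triangulations of circle bundles, circular permutations and binary Chern cocycle*, arXiv:1908.04029.

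[19] N. Mnëv, *K(Z,2) out of circular permutations*, arXiv:2406.01625.

[20] R. Oliver, *Smooth compact Lie group actions on disks*, Math. Z. 149 (1976).

[21] L. Schwartz, *Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture*, Univ. of Chicago Press, 1994.

[22] L. Scoccola, J. A. Perea, *Approximate and discrete Euclidean vector bundles*, arXiv:2104.07563.

[23] J.-P. Serre, *Cohomologie modulo 2 des complexes d'Eilenberg–MacLane*, Comment. Math. Helv. 27 (1953).

[24] B. Szegedy, *Limits of kernel operators and the spectral regularity lemma*, arXiv:1003.5588.

[25] R. W. Thomason, *Homotopy colimits in the category of small categories*, Math. Proc. Cambridge Philos. Soc. 85 (1979).
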